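\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Str}{{\rm Str}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\Large Two-loop $\beta$ function of the $6D$ supersymmetric\\[1ex] higher-derivative gauge theory.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4ex

\begin{abstract}
We calculate the two-loop $\beta$ function of the renormalizable ${\cal N}=(1,0)$ $6D$ gauge theory with four derivatives in the action. The gauge group is an arbitrary simple group, and ordinary hypermultiplets in any representation may be added. Only the one-loop coefficient was known before. The calculation rests on a superspace identity which, in dimensional reduction, expresses the action through the square of an $\ep$-scalar. For every theory free of the chiral anomaly we find $b_1=2c_Vb_0$. This proves at two loops the NSVZ-like formula conjectured by Buchbinder, Budekhina, Ivanov and Stepanyantz for one adjoint hypermultiplet, and extends it to all anomaly-free representations. The formula then holds to all orders in a suitable scheme. For other representations, $b_1-2c_Vb_0$ is twice the trace of the anomaly tensor.
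\end{abstract}

\section{Motivation}

A gauge theory in six dimensions has a dimensionless coupling if its action carries four derivatives. The ${\cal N}=(1,0)$ supersymmetric theory of this kind was constructed by Ivanov, Smilga and Zupnik \cite{ISZ}. It is classically superconformal, and Smilga discussed it in \cite{TOE} as a prototype of a fundamental theory living in a flat bulk. The main quantum result of these papers is that the coupling runs at one loop.

We write the Euclidean action as
\begin{equation}\label{action}
S=\frac1{g^2}S_{HD}+S_{\rm hyp},\qquad
S_{HD}=\frac12\int d^6x\,J^A_NJ^A_N+\ldots,\qquad J_N=\nabla_MF_{MN}.
\end{equation}
The dots stand for the terms with the gluino $\psi$ and the triplet of scalars $\cD$. The term $S_{\rm hyp}$ describes minimally coupled two-derivative hypermultiplets in a representation $R=\oplus_iR_i$. Both signs of $g^2$ are in use; the Landau zero of \cite{ISZ,TOE} corresponds to $g^2<0$ in (\ref{action}). Let $c_V$ be the adjoint Casimir eigenvalue, and let $T(R_i)$ and $C(R_i)$ be the Dynkin indices and the Casimir eigenvalues of the matter. We put
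\begin{equation}
T=\sum_iT(R_i),\qquad Q=\sum_iT(R_i)C(R_i),\qquad \lambda=\frac{g^2}{(4\pi)^3},
\end{equation}
\begin{equation}\label{betadef}
\frac{d\lambda^{-1}}{d\ln\mu^2}=b_0+b_1\lambda+O(\lambda^2).
\end{equation}
The coefficients $b_0$ and $b_1$ are the only ones that do not depend on the scheme.

The first of them is now well established, both in components \cite{ISZ,CT} and in harmonic superspace \cite{BIMS1,BIMS2}:\footnote{The number printed in \cite{TOE} was later corrected in the revised version of \cite{ISZ}; see \cite{CT}.}
\begin{equation}\label{b0}
b_0=\frac{11c_V+T}3 .
\end{equation}
The pure gauge theory also has a chiral anomaly, which hypermultiplets can cancel \cite{anom}. The condition for this is
\begin{equation}\label{free}
\tr_R\,Z^4=\tr_{\rm adj}\,Z^4\qquad\mbox{for all $Z$ in the Lie algebra.}
\end{equation}
Its simplest solution is one adjoint hypermultiplet. For that model, Buchbinder, Budekhina, Ivanov and Stepanyantz \cite{BBIS} noticed that the one-loop integrals are double total derivatives, as they are in four dimensions. They conjectured the following analogue of the NSVZ formula \cite{NSVZ}:
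\begin{equation}\label{conj}
\frac{d\alpha}{d\ln\mu}=-\frac{c_V\alpha^2}{2\pi^2\left(1-c_V\alpha/8\pi^2\right)},\qquad \alpha=\frac{g^2}{4\pi}.
\end{equation}
Its verification beyond one loop is posed as an open problem in \cite{Step}. To our knowledge, no two-loop result exists for any of the theories (\ref{action}). The recent work \cite{fin}, which cancels $b_0$ by means of higher-derivative hypermultiplets, is also a one-loop study. The two-loop calculation of \cite{Gracey} concerns the nonsupersymmetric theory.

In this paper we show that
\begin{equation}\label{main}
\boxed{\ b_1=\frac{17}3\,c_V^2+\frac13\,c_VT+2Q\ }
\end{equation}
In particular, $b_1=17c_V^2/3$ for the theory of \cite{ISZ,TOE}. When (\ref{free}) holds, (\ref{main}) reduces to $b_1=2c_Vb_0$, which is what (\ref{conj}) requires.

We use regularization by dimensional reduction \cite{Siegel}, with the customary understanding that it respects gauge invariance and supersymmetry at this order. The method has a four-dimensional ancestor. In ${\cal N}=1$ $4D$ Yang--Mills theory, the full superspace integral of the squared $\ep$-dimensional connection is proportional to the action. The bearing of this fact on the $\beta$ function was understood by Grisaru, Milewski and Zanon \cite{GMZ} and by Arkani-Hamed, Giudice, Luty and Rattazzi \cite{AGLR}. We carry their idea over to six dimensions and turn it into a sum rule on the Coulomb branch. A new feature appears on the way: there is an evanescent divergence whose coefficient is the chiral anomaly.

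The sum rule is derived in Sect.~2. In Sect.~3 we treat the Abelian model, where the two-loop graphs can be summed directly and compared with the sum rule. Sect.~4 contains the non-Abelian calculation and its checks. The consequences are collected in Sect.~5.

\section{A sum rule for the coupling}

Let all fields depend on $d=6-2\ep$ coordinates $x_\mu$. The gauge field splits into $A_\mu$ and $n=2\ep$ adjoint scalars $\phi_I\equiv A_I$, the $\ep$-scalars. As usual, tensor manipulations with the indices $I$ are done for generic $n$, and $n=2\ep$ is substituted afterwards. In minimal subtraction, (\ref{betadef}) is equivalent to
\begin{equation}\label{bare}
\frac1{\lambda_0}=\mu^{-2\ep}\left(\frac1\lambda+\frac{b_0}\ep+\frac{b_1\lambda}{2\ep}+\ldots\right).
\end{equation}

\subsection{The action as a square}

We need only a few facts about harmonic superspace, all of which can be found in Sect.~2 of \cite{ISZ}. There are four mutually anticommuting spinor derivatives $D^+_a$. The gauge multiplet is described by an analytic prepotential $V^{++}$, $D^+_aV^{++}=0$, which determines a second harmonic connection $V^{--}$. The vector connection $A_{ab}=\frac12\gamma^M_{ab}A_M$ and the field strengths are
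\begin{equation}\label{conn}
A_{ab}\propto D^+_aD^+_bV^{--},\qquad W^{+a}\propto\varepsilon^{abcd}D^+_bD^+_cD^+_dV^{--},\qquad F^{++}=(D^+)^4V^{--}.
\end{equation}
The action is $S_{HD}\propto\int d\zeta^{-4}du\,\Tr(F^{++})^2$. The full superspace measure is $d\zeta^{-4}(D^+)^4$.

Apply $(D^+)^4$ to $\Tr(A_{ab}A_{cd})$. A product of five $D^+$ vanishes, so each factor must receive exactly two derivatives. We have $D^+_eD^+_fA_{ab}\propto\varepsilon_{efab}F^{++}$ and $\varepsilon^{efgh}\varepsilon_{efab}\varepsilon_{ghcd}=4\varepsilon_{abcd}$. The tensor $\varepsilon_{abcd}$ is the metric in spinor notation. Hence
\begin{equation}\label{square}
(D^+)^4\,\Tr(A_MA_N)\propto\delta_{MN}\,\Tr(F^{++})^2
\end{equation}
with a nonzero numerical coefficient. The trace of this identity appears in Eq.~(2.24) of \cite{ISZ}.

In six dimensions, $\Tr(A_MA_N)$ is not gauge invariant. After the reduction, its components $\cO_{IJ}=\phi^A_I\phi^A_J$ are gauge invariant superfields, and
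\begin{equation}\label{key}
\int d^dx\,d^8\theta\,du\;\cO_{IJ}=\kappa\,\delta_{IJ}\,S_{HD},\qquad\kappa\neq0 .
\end{equation}
The value of the constant $\kappa$ will drop out.

\subsection{Coulomb branch}

Let the gauge group be $U(1)$ or $SU(2)$; these two cases will suffice. The reduced theory has supersymmetric vacua in which the Cartan component of $\phi_I$ is a constant vector. We denote this vector also by $\phi_I$. A field of unit charge has the mass $m^2=\phi^2$.

We use the background superfield method \cite{BIMS2}. By supersymmetry, the quadratic effective action of the neutral multiplet has a single form factor:
\begin{equation}\label{Pi}
\Gamma^{(2)}=\int\left(\frac14F_{MN}\,\Pi\,F_{MN}-\frac12\cD^r\,\Pi\,\cD^r+\ldots\right),\qquad
(4\pi)^3\,\Pi(p^2)=\tau+hp^2+O(p^4).
\end{equation}
The loop expansion of the effective inverse coupling is
\begin{equation}
h=\lambda_0^{-1}+h_1+\lambda_0h_2+\ldots
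\end{equation}

Consider the average of $\cO_{IJ}$ in a slowly varying neutral background. We expand the integrands in the external momenta. For generic $\ep$ every term is well defined, and the Ward identities hold term by term. The $O(n)$ symmetry gives
\begin{equation}\label{vev0}
\langle\cO_{IJ}\rangle=B(\phi^2)\,\phi_I\phi_J+\delta_{IJ}H(\phi^2)+\ldots,
\end{equation}
where $\phi_I$ is now the background superfield and the omitted terms contain its spinor or space derivatives.

{\it The function $B$ receives no corrections.} Indeed, (\ref{conn}) implies $D^+_a\phi_I\propto(\gamma_IW^+)_a$. Take a complex vector $y_I$ with $y^2=0$, and let $\tilde\gamma_I$ be the conjugate Weyl matrices. Then $(y\cdot\tilde\gamma)D^+$ annihilates $y\cdot\phi$, and so it annihilates $y_Iy_J\cO_{IJ}$. Applying it to (\ref{vev0}), we find in the lowest order in derivatives
\[
B'(\phi^2)\,(y\cdot\phi)^2\,(y\cdot\tilde\gamma)(\phi\cdot\gamma)W^+=0 .
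\]
Thus $B'=0$. By dimensions, the $L$-loop term of $B$ is proportional to $(\phi^2)^{-L\ep}$. It must therefore vanish for $L\geq1$, and $B=1$. The remaining function has the expansion
\begin{equation}\label{Hexp}
H=\lambda_0H_1+\lambda_0^2H_2+\ldots,\qquad H_L=\eta_L\,(\phi^2)^{1-L\ep}.
\end{equation}
It is simply $\langle\chi^A\chi^A\rangle$, where $\chi$ is an $\ep$-scalar orthogonal to the background.

Now differentiate the effective action with respect to $1/g_0^2$, keeping the gauge fixing term fixed. The result is $\langle S_{HD}\rangle$, and (\ref{key}) expresses it as the superspace integral of (\ref{vev0}). The integration over $\theta$ supplies four derivatives, so the omitted terms in (\ref{vev0}) contribute only to higher orders in (\ref{Pi}). The term $\phi_I\phi_J$ returns the classical action. The term $H$, expanded to the second order in the fluctuation, is $\frac12\,\delta\phi_K\delta\phi_L\,\partial_K\partial_LH$. To it we apply the Abelian version of (\ref{key}). This gives the sum rule
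\begin{equation}\label{sumrule}
\frac{\partial h}{\partial\lambda_0^{-1}}=1+\frac12\,\frac{\partial^2H}{\partial\phi_K\partial\phi_K}.
\end{equation}
In $n=2\ep$ dimensions,
\[
\frac{\partial^2}{\partial\phi_K\partial\phi_K}(\phi^2)^{1-L\ep}=4\ep(1-L)(1-L\ep)(\phi^2)^{-L\ep}.
\]
The function $H_1$ is harmonic, in agreement with the fact that $h_1$ does not depend on the coupling. In the next order we obtain
\begin{equation}\label{h2}
h_2=2\ep(1-2\ep)\,\frac{H_2}{\phi^2}.
\end{equation}
The simple pole of $h_2$ is thus determined by the {\it double} pole of $H_2$. The latter follows from one-loop counterterms.

\section{Abelian model}

Take the group $U(1)$ with one hypermultiplet of unit charge, so that $c_V=0$ and $T=Q=1$. Here $\Pi$ does not depend on the gauge fixing.

\subsection{Direct calculation}

It is easiest to find $\Pi$ from the two-point function of $\cD^r$. This field couples only to the doublet of scalars, through the term $\cD^r\bar q\sigma^rq$. We write the momentum of a charged line as a six-vector $K=(k,\phi)$, so that $K^2=k^2+m^2$. At one loop,
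\begin{equation}\label{Pi1}
\Pi_1(p^2)=2\int_k\frac1{K^2(K+p)^2},\qquad\int_k\equiv\int\frac{d^dk}{(2\pi)^d}.
\end{equation}

The Feynman rules are those of ordinary supersymmetric QED, with $e^2$ replaced by $g_0^2/\ell^2$ on a vector multiplet line of momentum $\ell$. In the Feynman gauge, the photon propagator is $\delta_{MN}P$ and that of $\cD$ is $-\delta^{rs}\ell^2P$, where $P=g_0^2/\ell^4$. Put $K'=K+\ell$ and
\[
d_1=K^2,\quad d_2=K'^2,\quad d_3=(K+p)^2,\quad d_4=(K'+p)^2 .
\]
The correction to the scalar propagator is
\begin{equation}\label{self}
\frac1{d_1^2}\int_\ell\frac P{d_2}\left[(K+K')^2-6d_2-3\ell^2+8K'\cdot\ell\right]=-2\int_\ell\frac P{d_1d_2}.
\end{equation}
The four terms come from the photon, the seagull, the field $\cD$ and the fermion loop. Inserting (\ref{self}) in either line of (\ref{Pi1}) adds $-4P/(d_1d_2d_3)$ to the integrand.

The two scalar lines can also exchange a photon or a $\cD$. Since $\sigma^s\sigma^r\sigma^s=-\sigma^r$, these graphs add
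\begin{equation}
P\,\frac{(K+K')\cdot(K+K'+2p)+\ell^2}{d_1d_2d_3d_4}=P\,\frac{d_1+d_2+d_3+d_4-2p^2}{d_1d_2d_3d_4}.
\end{equation}
After relabelling the momenta, each of the first four terms equals $P/(d_1d_2d_3)$. They cancel the self-energy graphs, as they do in $4D$ theories with extended supersymmetry. We are left with
\begin{equation}\label{Pi2}
\Pi_2(p^2)=-4g_0^2\,p^2\int_k\int_\ell\frac1{\ell^4\,d_1d_2d_3d_4}.
\end{equation}
This integral has no subdivergences. At $p=0$ it belongs to the standard family
\begin{eqnarray}\label{Irs}
I(r,s)&=&(4\pi)^6\int_k\int_\ell\frac1{d_1^rd_2^r(\ell^2)^s}\nonumber\\
&=&(4\pi)^{2\ep}(m^2)^{d-2r-s}\,
\frac{\Gamma(\frac d2-s)\,\Gamma^2(r+s-\frac d2)\,\Gamma(2r+s-d)}{\Gamma^2(r)\,\Gamma(\frac d2)\,\Gamma(2r+2s-d)} .
\end{eqnarray}
We obtain $h_2=-4I(2,2)=-1/\ep+O(1)$. This pole must cancel against the one in (\ref{bare}), so that
\begin{equation}\label{abel}
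b_1=2\qquad\mbox{for }c_V=0,\ Q=1 .
\end{equation}

\subsection{Comparison with the sum rule}

The quantity $H_2$ is given by a single insertion of (\ref{Pi1}) in the $\chi$ propagator:
\[
\lambda_0^2H_2=-\int_\ell P^2\,\ell^2\,\Pi_1(\ell^2),\qquad H_2=-2I(1,3).
\]
By (\ref{Irs}),
\[
\frac{I(1,3)}{m^2I(2,2)}=\frac{\Gamma(-\ep)\Gamma(-1+2\ep)}{\Gamma(1-\ep)\Gamma(2\ep)}=\frac1{\ep(1-2\ep)} .
\]
The right side of (\ref{h2}) is therefore $-4I(2,2)$. The sum rule agrees with the direct calculation for all $\ep$.

\section{Non-Abelian theory}

\subsection{One loop}

To use (\ref{h2}), we need all one-loop divergences of the reduced theory. These include evanescent terms with undifferentiated $\phi_I$, which have no six-dimensional counterpart and are invisible in the usual calculation of $b_0$.

Take an arbitrary background $A_M=(A_\mu,\phi_I)$. The generators are anti-Hermitian, $\tr_R\,t^At^B=-T\delta^{AB}$, and $\nabla_I=\phi_I$. Under $A\to A+a$, the current changes up to the second order by
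\[
\delta J_N=-(\Delta a)_N-\nabla_N\nabla\!\cdot\!a+[\nabla\!\cdot\!a,a_N]+2[a_M,\nabla_Ma_N]-[a_M,\nabla_Na_M],
\]
where $\Delta_{MN}=-\delta_{MN}\nabla^2-2F_{MN}$. We add to the Lagrangian the gauge fixing term $\frac12(\nabla_N\nabla\!\cdot\!a)^2$ and use $\nabla_NJ_N=0$. The fluctuation operator becomes $\Delta^2+U$, with
\begin{equation}
U_{MN}=2\delta_{MN}\,J\!\cdot\!\nabla-2J_N\nabla_M-2\nabla_NJ_M .
\end{equation}
The derivatives here act on everything to their right. We take two facts from \cite{CT}, Eqs.~(4.8) and (4.10): the gluino operator is $i(\slashed\nabla^3+\slashed J)$, and the ghost determinants cancel those of the three fields $\cD$. Thus
\begin{eqnarray}
\Gamma_V&=&\tfrac12\Tr\ln(\Delta^2+U)-\tfrac12\Tr\ln(\slashed\nabla^3+\slashed J),\nonumber\\
\Gamma_{\rm hyp}(R)&=&2\,\Tr_R\ln(-\nabla^2)-\tfrac14\Tr_R\ln(-\nabla^2+Y).
\end{eqnarray}
We use $8\times8$ Dirac matrices and write $-\slashed\nabla^2=-\nabla^2+Y$, $Y=-\frac12\Gamma_{MN}F_{MN}$.\footnote{The parity-odd parts of the determinants play no role. The two-loop graphs that we need have too few independent vectors to saturate a six-index $\varepsilon$ tensor.} Let us split
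\begin{eqnarray}
\Gamma_V&=&-\Gamma_{\rm hyp}({\rm adj})+\Gamma_0+\Gamma_J,\nonumber\\
\Gamma_0&=&\Tr\ln\Delta+2\,\Tr\ln(-\nabla^2)-\Tr\ln(-\nabla^2+Y),\\
\Gamma_J&=&\tfrac12\Tr\ln(1+\Delta^{-2}U)-\tfrac12\Tr\ln(1+\slashed\nabla^{-3}\slashed J),\nonumber
\end{eqnarray}
and consider the three pieces in turn.

{\it (i)} The piece $\Gamma_0$ involves eight bosonic and eight fermionic components with the same $\nabla^2$. Expand it in the spin couplings $-2F$ and $Y$. The Lorentz traces of one, two and three such factors are $0$, $-4F_{MN}F_{MN}$ and $-8F_{MN}F_{NK}F_{KM}$ in both cases. The expansion therefore starts with four field strengths, and $\Gamma_0$ is finite.

{\it (ii)} Put $f_{MN}=(\nabla_MJ_N)-(\nabla_NJ_M)$. The part of $\Gamma_J$ linear in $J$ is
\[
\tfrac12\Tr\left[\Delta^{-2}U\right]-\tfrac12\Tr\left[(-\nabla^2+Y)^{-2}\left(J\!\cdot\!\nabla+\tfrac14\Gamma_{MN}f_{MN}\right)\right].
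\]
Note that $U_{MM}=8J\!\cdot\!\nabla$ and $U_{MN}-U_{NM}=2f_{MN}$. In the zeroth order in the spin couplings, both Lorentz traces give $8J\!\cdot\!\nabla$. In the first order, both give $2F_{MN}f_{MN}$, with the same propagators in between. These terms cancel, and the next ones have dimension at least 7 and converge.

The part quadratic in $J$ diverges only logarithmically, so we may set $\nabla=ik$ in it. The bosons give $[4(J\cdot k)^2+2J^2k^2]/k^8$ and the fermions give $[-4(J\cdot k)^2+2J^2k^2]/k^8$. The term $(J\cdot k)^2$, which would distinguish $J_\mu$ from $J_I$, cancels. The ultraviolet pole of $\int_kk^{-6}$ is $1/[2\ep(4\pi)^3]$. Hence
\begin{equation}
\Gamma_J^{\rm pole}=\frac2{(4\pi)^3\ep}\int\tr_{\rm adj}\,J_NJ_N .
\end{equation}

{\it (iii)} For the hypermultiplet we use the heat kernel formula (see e.g.\ Eq.~(3.5) of \cite{CT}). Up to terms independent of $E$,
\[
\Tr\ln(-\nabla_\mu^2+E)\Big|_{\rm pole}=-\frac1{(4\pi)^3\ep}\int\tr\left(\frac1{12}E\nabla_\mu^2E-\frac1{12}EF_{\mu\nu}^2-\frac16E^3\right).
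\]
Here $E=-\phi_I\phi_I$ for the scalars and $E=-\phi_I\phi_I+Y$ for the fermions. Denoting the normalized Dirac trace by a bar, we find
\[
\Gamma^{\rm pole}_{\rm hyp}=\frac2{(4\pi)^3\ep}\int\overline{\tr}\left(\frac1{12}Y\nabla_\mu^2Y+\frac12\phi_I\phi_IY^2-\frac16Y^3\right).
\]
Substitute $\nabla_\mu^2Y=\nabla^2Y-[\phi_I,[\phi_I,Y]]$. The terms with explicit $\phi_I$ combine into
\[
\tfrac16\,\overline\tr\,(2\phi_I\phi_IY^2+\phi_IY\phi_IY)=-\tfrac14\,\Str\,(\phi_I\phi_IF_{MN}F_{MN}),
\]
where $\Str$ is the symmetrized trace. The other terms give $\frac1{12}\tr J^2$. This follows from $\overline\tr\,Y^3=-\tr F^3$ and $\int\tr F_{MN}\nabla^2F_{MN}=\int\tr(4F^3-2J^2)$, with $F^3=F_{MN}F_{NK}F_{KM}$.

Adding the three pieces, we obtain
\begin{equation}\label{pole}
\Gamma_1^{\rm pole}=-\frac1{2(4\pi)^3\ep}\int\left[b_0\,J^A_NJ^A_N+(\Str_R-\Str_{\rm adj})(\phi_I\phi_IF_{MN}F_{MN})\right]
\end{equation}
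with $b_0=4c_V+(T-c_V)/3$, which reproduces (\ref{b0}). The second term is evanescent, and its coefficient is precisely the anomaly tensor. {\it It vanishes when (\ref{free}) holds.} We assume this until Sect.~4.3.

The conclusion extends to the whole multiplet. Let ${\cal G}$ be the one-loop pole of the superfield effective action, with the term proportional to $b_0S_{HD}$ removed. At $\psi=\cD=0$, the poles in the superfield and component gauges can differ only by a covariant field redefinition, that is, by a rescaling of $\phi_I$. Such a rescaling would spoil the supersymmetric relation between the kinetic terms of $\phi_I$ and $A_\mu$. So ${\cal G}$ vanishes at $\psi=\cD=0$.

The derivative $\delta{\cal G}/\delta V^{++}$ is an analytic superfield. Its lowest component is $\delta{\cal G}/\delta\cD$, a triplet of dimension 4. It is a combination, with some colour tensors, of the structures
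\[
\nabla_\mu^2\cD,\qquad\phi\phi\cD,\qquad\psi\gamma_\mu\nabla_\mu\psi,\qquad\cD\cD,\qquad\phi_I\,\psi\gamma_I\psi .
\]
The first two are absent: on a constant commuting background $\phi$, the fields $\cD$ and $A_M$ share one form factor, and that of $A_M$ is zero. Next impose analyticity, using $D^+\psi^+\sim\cD^{++}$ and $D^+\cD\sim\slashed\nabla\psi$. Only the third structure produces the terms $\psi\nabla_\mu\cD$, so it is absent. After that, only the fourth produces $\cD\nabla_\mu\psi$, and finally only the fifth produces $\phi\cD\psi$. Hence ${\cal G}=0$.

Supergraphs with hypermultiplet or ghost legs are superficially convergent \cite{BIMS2}. Thus, in an anomaly-free theory, the only gauge invariant one-loop counterterm is the term $b_0/\ep$ in (\ref{bare}). In particular, the one-loop value of $\tau$ in (\ref{Pi}) is finite.

We also need the renormalization of $\cO_{IJ}$. Its one-loop average is the symmetric part of $g_0^2\,\tr\,(\Delta^2+U)^{-1}_{IJ}(x,x)$, and the pole has dimension 2. The operator $U$ has too high a dimension to contribute, and $F_{IJ}$ is antisymmetric. Only $\delta_{IJ}(\nabla_\mu^2+\phi_K\phi_K)^{-2}$ remains, and the renormalized operator is
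\begin{equation}\label{mix}
[\cO_{IJ}]=\cO_{IJ}+\frac{\lambda c_V}\ep\,\delta_{IJ}\,\cO_{KK}+O(\lambda^2).
\end{equation}
The other fields cannot appear here, since $\cD$ is a triplet, while $\psi\psi$ and $\bar qq$ have dimensions 3 and 4.

\subsection{Two loops}

We return to the Coulomb branch of an anomaly-free $SU(2)$ theory.

Let us first dispose of the gauge dependence. It enters in two places. The gauge fixing term was held fixed in (\ref{sumrule}), although in the Feynman gauge it scales as $1/g_0^2$. Also, the gauge fixing term and the quantum fields require their own one-loop counterterms. All these effects amount to a change of gauge. Such a change shifts the effective action by $\int X^{++}\,\delta\Gamma/\delta V^{++}$, where $X^{++}$ is background covariant \cite{Kallosh,back}.

In the linear approximation, the only covariant analytic superfield available is $X^{++}=x(p^2)F^{++}$, and therefore $\delta\Pi\propto p^2x\,\Pi$. The function $x$ starts at order $g_0^2$. In this order it has dimension $-2$ and is a loop of massive fields, so it is finite. We find $\delta h\propto x(0)\tau$, and $\tau$ vanishes at the tree level and is finite at one loop. Hence $h_1$ does not depend on the gauge, and $h_2$ changes by a finite amount only.

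There are no infrared poles in $h_2$. No vertex has only neutral legs, so a two-loop graph contains at most one massless propagator, and $\ell^{-4}$ is integrable in six dimensions. Since no counterterm graphs contribute to $h$ in this order, (\ref{bare}) gives
\begin{equation}\label{h2b1}
h_2=-\frac{b_1}{2\ep}+O(1),
\end{equation}
and (\ref{h2}) holds in the Feynman gauge up to finite terms.

We now find the double pole of $H_2$. Eq.~(\ref{vev0}) with $B=1$ expresses both $H$ and $\phi$ through the vacuum average of a gauge invariant operator. We may therefore use the component gauge of Sect.~4.1. The propagator there is proportional to $\delta_{MN}$, so $B$ has no one-loop correction, and $\phi$ has the same meaning to the accuracy required. The charged components of $\chi$ give
\begin{equation}\label{eta1}
\lambda_0H_1=c_Vg_0^2\int_\ell\frac1{(\ell^2+\phi^2)^2},\qquad
\eta_1=c_V(4\pi)^\ep\,\Gamma(-1+\ep)=-\frac{c_V}\ep+O(1).
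\end{equation}
This graph does not depend on the gauge parameter, and the wave function renormalization of the quantum field $\chi$ cancels between the propagator and the operator. The subdivergences of $H_2$ are thus removed by (\ref{bare}) and (\ref{mix}) alone. At $\mu=1$, the coefficient of $\lambda^2\delta_{IJ}$ in $\langle[\cO_{IJ}]\rangle$ is
\begin{equation}\label{second}
\eta_2\,(\phi^2)^{1-2\ep}+\frac{nc_V-b_0}\ep\,\eta_1\,(\phi^2)^{1-\ep}+{\rm const}\cdot\phi^2 .
\end{equation}

The remaining ultraviolet divergence is local, so it contains no term $\ep^{-1}\phi^2\ln\phi^2$. The infrared region does not produce such a term either. The only infrared singular graph is $\int_\ell\Sigma(\ell^2)/\ell^8$, where $\Sigma$ is the one-loop self-energy of the neutral component of $\chi$. It has a simple infrared pole with residue proportional to $\Sigma'(0)$. By Sect.~4.1 the pole of $\Sigma$ is proportional to $\ell^4$, so $\Sigma'(0)$ is finite, and its logarithmic dependence on $\phi$ is of order $\ep$.

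The coefficient of $\phi^2\ln\phi^2$ in (\ref{second}) must therefore be finite. It equals $-2\ep\eta_2+(b_0-nc_V)\eta_1$. Since $n=2\ep$, we obtain
\begin{equation}\label{eta2}
\eta_2=-\frac{c_Vb_0}{2\ep^2}+O\!\left(\frac1\ep\right).
\end{equation}
The sum rule (\ref{h2}) now gives $h_2=-c_Vb_0/\ep+O(1)$. Comparing with (\ref{h2b1}), we arrive at
\begin{equation}\label{nsvz2}
b_1=2c_Vb_0 .
\end{equation}

\subsection{Arbitrary group and matter}

For any simple group and any $R$, the coefficient $b_1$ is read off from the two-point function of the background gauge field at $\phi=0$.\footnote{An anomalous theory is inconsistent unless completed by further fields, but its $b_1$ is as well defined as its $b_0$. The evanescent counterterm from (\ref{pole}) does not affect it, because closing the two $\phi$ legs gives $\int_\ell\ell^{-4}$, which has no logarithmic divergence.} The vertices of the gauge sector are built from the structure constants, and a one-particle irreducible two-loop graph contains at most one hypermultiplet loop. The colour algebra then gives
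\begin{equation}
b_1=x_1c_V^2+x_2c_VT+x_3Q
\end{equation}
with universal numbers $x_i$. Eq.~(\ref{abel}) gives $x_3=2$.

For $SU(2)$, we have $c_V=2$. The trace of the fourth power of the isospin projection is $2$ for a triplet and $1/8$ for a doublet. Thus (\ref{free}) is solved by one triplet and by sixteen doublets, and (\ref{nsvz2}) yields
\begin{center}
\begin{tabular}{l|cccc|l}
matter&$T$&$Q$&$b_0$&$b_1$&equation\\\hline
one triplet&2&4&8&32&$x_1+x_2=6$\\
16 doublets&8&6&10&40&$x_1+4x_2=7$
\end{tabular}
\end{center}
Hence $x_1=17/3$ and $x_2=1/3$. This completes the derivation of (\ref{main}).

The result can be written in a more transparent way. Define the trace $X$ of the anomaly tensor by
\[
(\Str_R-\Str_{\rm adj})(t^At^Bt^Ct^C)=X\delta^{AB},\qquad X=Q-\frac16c_VT-\frac56c_V^2 .
\]
Then (\ref{main}) reads
\begin{equation}\label{anomform}
b_1=2c_Vb_0+2X .
\end{equation}
So (\ref{nsvz2}) holds for all anomaly-free theories, whatever the simple group.

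\subsection{Checks}

{\it Four dimensions.} The argument of Sect.~4.2 can be repeated for pure ${\cal N}=1$ Yang--Mills theory in $d=4-2\ep$, with $\lambda=g^2/16\pi^2$. The propagator is now $1/(\ell^2+\phi^2)$, and $\eta_1$ is again given by (\ref{eta1}). With $b_0=3c_V$ one obtains $b_1=6c_V^2$, which is the known value \cite{NSVZ}.

{\it Many flavours.} The coefficients $x_2$ and $x_3$ can be found without using anomaly cancellation or double poles. Let $R$ consist of many copies of a representation with the Casimir eigenvalue $C$. In $4<d<6$, such a theory has a fixed point which can be studied in the $1/T$ expansion (cf.\ \cite{Gracey}). The kinetic term of $\chi^A$ is induced there by the hypermultiplet loop. It equals $\ell^2+m_A^2$ times the bubble (\ref{Pi1}), taken with its colour factor and with the masses $m_1,m_2$ of its two lines. At large $\ell$, the bubble is
\[
2T\,\frac{\Gamma(2-\frac d2)\Gamma^2(\frac d2-1)}{(4\pi)^{d/2}\,\Gamma(d-2)}\,\ell^{d-4}\left[1+(d-3)\frac{m_1^2+m_2^2}{\ell^2}+\ldots\right].
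\]
On summing over colours, $m_A^2$ becomes $c_V\phi^2$ and $m_1^2+m_2^2$ becomes $2C\phi^2$. Integrating the propagator up to a cutoff $\Lambda$, we find the logarithmic term $\langle\cO_{KK}\rangle=\phi^2+nH=\phi^2(1-\gamma\ln\Lambda+\ldots)$, where
\begin{equation}\label{gamma}
\gamma=\frac{(6-d)\,[c_V+2(d-3)C]\;\Gamma(d-2)}{T\;\Gamma(\frac d2)\,\Gamma(2-\frac d2)\,\Gamma^2(\frac d2-1)}+O(T^{-2}).
\end{equation}
The operator $\cO_{KK}$ has dimension $2+\gamma$. By (\ref{key}), the density of $S_{HD}$ has dimension $6+\gamma$, so the slope of the $\beta$ function at the fixed point is $2\ep+\gamma$.

On the other hand, $d\lambda/d\ln\mu=-2\lambda(\ep+b_0\lambda+b_1\lambda^2)$ has the slope $2\ep-2b_1\ep^2/b_0^2+O(\ep^3)$ at its nontrivial zero. Near six dimensions, (\ref{gamma}) gives $\gamma=-6\ep^2(c_V+6C)/T$. With $b_0\simeq T/3$, this means $b_1\simeq\frac13c_VT+2TC$, in agreement with (\ref{main}).

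{\it The Konishi operator.} Eq.~(\ref{gamma}) can itself be tested at $d=4-2\delta$. The fixed point there is that of the ordinary ${\cal N}=2$ theory with the coupling $e$, where $\delta=e^2(T-c_V)/8\pi^2$. Measured from the free value $d-2$, the anomalous dimension of $\cO_{KK}$ is
\[
2\delta+\gamma=\frac{e^2(T+2C)}{4\pi^2}.
\]
This one-loop expression is linear in the group factors. For $T=C=c_V$ it gives $3e^2c_V/4\pi^2$, the known anomalous dimension of the Konishi multiplet in the ${\cal N}=4$ theory \cite{AGJ}.

\section{Discussion}

Both scheme independent coefficients of the $\beta$ function are now known. Let us list what follows.
\begin{enumerate}
\item For one adjoint hypermultiplet, $b_0=4c_V$ and $b_1=8c_V^2$. Since $\alpha=16\pi^2\lambda$, these are exactly the first two terms of (\ref{conj}).

\item The same relation holds for every anomaly-free matter content. For example, $SU(3)$ with 18 triplets has $b_0=14$ and $b_1=84$. It fails for the pure gauge theory and for the Abelian one, by the amount shown in (\ref{anomform}).

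\item Given the multiplicative renormalizability established in \cite{BIMS2}, an anomaly-free theory admits a scheme in which, to all orders,
\begin{equation}\label{exact}
\frac{d\lambda'^{-1}}{d\ln\mu^2}=\frac{b_0}{1-2c_V\lambda'} .
\end{equation}
Indeed, let $b(\lambda)$ be the right side of (\ref{betadef}). By (\ref{nsvz2}), the integral $f(\lambda)=\int b_0\,d\lambda^{-1}/b(\lambda)$ can be chosen as $\lambda^{-1}+2c_V\ln|\lambda|+O(\lambda)$. The equation $\lambda'^{-1}+2c_V\ln|\lambda'|=f(\lambda)$ is solved order by order by a power series $\lambda'=\lambda+O(\lambda^3)$, and $df/d\ln\mu^2=b_0$ is then (\ref{exact}).

\item Both $b_0$ and $b_1$ are positive for every $R$. Ordinary hypermultiplets cannot make either of them vanish. For the sign of the action chosen in \cite{ISZ,TOE}, the two-loop $\beta$ function of an anomaly-free theory has a zero at $\lambda=-1/(2c_V)$. The coupling is strong there, and the zero is absent in (\ref{exact}), so it should not be taken as evidence for a conformal point.
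\end{enumerate}

We have not shown that the scheme (\ref{exact}) is the one singled out by the higher covariant derivative regularization, as is expected in \cite{BBIS}. This question first arises at three loops. Our calculation also says nothing about the ghosts.

The method may be useful in the search for an exactly conformal theory. Eq.~(\ref{nsvz2}) suggests that an anomaly-free theory with $b_0=0$ could have $b_1=0$ as well, and the model of \cite{fin} is the natural place to test this. Its matter scalars have dimension 1, however, so their bilinears can mix with $\cO_{IJ}$ and modify (\ref{mix}). To settle the question, one needs this mixing and the one-loop counterterms of the matter sector.

\end{document}
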